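\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,fullpage,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\HH}{\mathbb H}
\newcommand{\g}{\mathfrak g}
\newcommand{\gn}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\gS}{\mathfrak S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\sP}{\mathscr P}
\newcommand{\sS}{\mathscr S}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bB}{\mathbf B}
\newcommand{\Oo}{\mathrm O}
\newcommand{\Sp}{\mathrm{Sp}}
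\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\title{Large values of theta lifts on orthogonal groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brumley and Marshall showed that compact congruence quotients of $\Oo(n,m)$, for $n>m\geqslant 1$ and $n+m$ even, carry Hecke--Maass forms whose sup norm is at least the square root of the ratio of the Plancherel densities of $\Oo(n,m)$ and $\Sp_{2m}(\R)$, up to a power of a logarithm. We give a short proof of this theorem, with a logarithmic exponent that no longer depends on the ground field. Witt's theorem takes the place of Howe duality, and a bump function in the principal series takes the place of harmonic analysis on line bundles over the Siegel upper half-space.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

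\section{Introduction}\label{sec:intro}

On a compact locally symmetric space, the value of a normalized eigenfunction at a given point has size one on average over the spectrum. When the space is arithmetic, a thin family of eigenfunctions can be far larger than this. Rudnick and Sarnak \cite{RS} found the first examples, on hyperbolic $3$-manifolds, among theta lifts from $\mathrm{SL}_2$.

Let $\HH^{n,m}$ be the symmetric space of $\Oo(n,m)$ and $\cH^m$ that of $\Sp_{2m}(\R)$. Brumley and Marshall \cite{BM} extended the result of Rudnick and Sarnak to compact congruence quotients $Y$ of $\HH^{n,m}$. In each bounded spectral window they found a Hecke--Maass form whose size is governed by the ratio of the Plancherel densities of $\HH^{n,m}$ and $\cH^m$. The purpose of this paper is to give a much shorter proof of their theorem.

We keep the pigeonhole argument of \cite{RS} and \cite{BM}. It concerns a period $\sP$, which is an average of finitely many point evaluations on $Y$, and it needs three facts:
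\begin{enumerate}[label=(\alph*)]
\item\label{stepa} the sum of $|\sP(f)|^2$ over a window is at least of the order of the density of $\HH^{n,m}$;
\item\label{stepb} a form whose theta lifts to $\Sp_{2m}$ vanish is invisible to $\sP$;
\item\label{stepc} the lifts from a window span a space whose dimension is at most of the order of the density of $\cH^m$, up to logarithms.
\end{enumerate}
What we change is the proof of each of them.

For \ref{stepa}, we apply Chebyshev's inequality to $m$ well-chosen invariant differential operators. The intermediate value theorem then shows that the forms carrying most of the period are tempered and lie in the window. No estimate for spherical functions is needed.

For \ref{stepb}, we show that finitely many theta kernels, all with the Gaussian at infinity, detect \emph{every Hecke translate} of $\sP$. This is an exercise on primitive vectors in lattices. The theta lift thus becomes an injective linear map on a Hecke-stable space, and we only have to compare dimensions. We never ask how a lift decomposes into representations.

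For \ref{stepc}, we count representations using a bump function in the principal series, rather than the vector of one-dimensional $K$-type. The bump is almost an eigenvector for a box in the Lie algebra, and the volume of this box is the reciprocal of the Plancherel density. The cusp is controlled by Poincar\'e's inequality along a single root group.

\section{Main results}

\subsection{Statement of the theorem}

Fix $n>m\geqslant 1$ with $d=n+m\geqslant 4$ even. Let $F$ be a totally real number field with adele ring $\A$, and let $v_0$ be a real place. Let $V$ be an anisotropic quadratic space over $F$ which has signature $(n,m)$ at $v_0$ and is positive definite at the remaining real places. Put $\bG=\Oo(V)$. For a compact open subgroup $K_f\subset\bG(\A_f)$ and a maximal compact subgroup $K_\infty\subset\bG(F_\infty)$, set
\[
Y=\bG(F)\backslash\bG(\A)/K_fK_\infty=\bigcup_i\Gamma_i\backslash\HH^{n,m}.
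\]

The spaces $\HH^{n,m}$ and $\cH^m$ have rank $m$ and the same Weyl group $W$, the group of signed permutations. For both we identify $i\mathfrak a^*$ with $\R^m$ by the standard coordinates. A Maass form on $Y$, that is, a joint eigenfunction of the invariant differential operators, then has a spectral parameter $\lambda\in\C^m/W$, and it is tempered when $\lambda$ is real. We write $\beta_S$ for the spherical Plancherel density of a symmetric space $S$.

By a \emph{Hecke--Maass form} we mean a Maass form that generates an irreducible module for the full Hecke algebra $C_c(K_f\backslash\bG(\A_f)/K_f)$. In particular, it is an eigenfunction of the Hecke operators at every place where the local Hecke algebra is commutative.

\begin{theorem}\label{main}
For every $\nu\in\R^m$ there is an $L^2$-normalized Hecke--Maass form $f$ on $Y$, with spectral parameter $\nu+O(1)$, such that
\begin{equation}\label{main-bound}
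\|f\|_\infty\gg\big(\log(3+\|\nu\|)\big)^{-m/2}\prod_{j=1}^m(1+|\nu_j|)^{(n-m-1)/2}.
\end{equation}
For sufficiently regular $\nu$, this says that
\[
\|f\|_\infty\gg\big(\log(3+\|\nu\|)\big)^{-m/2}\big(\beta_{\HH^{n,m}}(\nu)/\beta_{\cH^m}(\nu)\big)^{1/2}.
\]
The implied constants depend only on $Y$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 2.1]{BM}, where the logarithm has exponent $-[F:\Q]m/2$. We do not remove the logarithm. The extension of \eqref{main-bound} to irregular $\nu$ is formal, since a bounded shift makes $\nu$ regular.
\end{remark}

\subsection{The two densities}

Put
\[
b_e(\nu)=\prod_{j<k}(1+|\nu_j-\nu_k|)(1+|\nu_j+\nu_k|)\prod_j(1+|\nu_j|)^e.
\]
The Gindikin--Karpelevich formula \cite[Ch.~IV, \S6]{Hel} and Stirling's formula give
\begin{equation}\label{densities}
\beta_{\HH^{n,m}}(\nu)\ll b_{n-m}(\nu),\qquad \beta_{\cH^m}(\nu)\ll b_1(\nu)\qquad(\nu\in\R^m).
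\end{equation}
Both bounds hold with $\asymp$ when all $|\nu_j|$ and $|\nu_j\pm\nu_k|$, $j<k$, are at least $1/2$. This explains why the two forms of Theorem \ref{main} agree.

\subsection{Relation to literature}

The case $(n,m)=(3,1)$ goes back to \cite{RS}. Donnelly \cite{Don} treated higher dimensional hyperbolic manifolds, and \cite{BM20} obtains power growth on many groups by amplification. The only earlier proof of the bound in Theorem \ref{main} that we know is that of \cite{BM}.

That proof lifts one automorphic representation at a time. It relies on Howe duality, the irreducibility theorem of Kudla and Rallis, the tower property of Rallis, a description of the archimedean lift, and results controlling levels and fixed vectors. Its analytic part uses Shimeno's Plancherel formula for line bundles \cite{Shi} and uniform bounds for spherical functions. We use none of these, and no result of \cite{BM}. Beyond textbook material and the existence of theta series, our one input is the algebraic identity between central differential operators recalled in Theorem \ref{centers}, which \cite{BM} also uses.

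Several ideas are borrowed. The unfolding in Section \ref{sec:distinction} is a form of the period relation of \cite{RS,Gan,BM}. That Hecke translates can be seen in Fourier coefficients is the principle behind Eichler's commutation relation and Howe's unramified duality \cite{Howe79}. Cuspidality is proved by a short case of the constant term computation of Rallis \cite{Ral}, combined with infinitesimal characters as in \cite{BM}. Counting cusp forms on a truncated domain follows Miller \cite{Mil} and \cite{BM}, and the use of Poincar\'e's inequality in a cusp is classical \cite{LP}. The vectors of Lemma \ref{bump} are in the spirit of the test vectors of Bernstein and Reznikov \cite{BR}, the microlocalized vectors of Nelson and Venkatesh \cite{NV}, and the analytic newvectors of Jana and Nelson \cite{JN}. Their $p$-adic counterparts are the principal series types of \cite{Roche}. The test function in Section \ref{sec:mean} is the usual one from \cite{DKV}.

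\subsection{Outline of the paper}

Section \ref{sec:notation} fixes notation. Sections \ref{sec:count} and \ref{sec:mean} contain the analysis: the dimension bound behind \ref{stepc}, and the mean square estimate \ref{stepa}. Section \ref{sec:theta} shows that theta lifts lie in the space that was counted, and Section \ref{sec:distinction} proves \ref{stepb}. The pieces are put together in Section \ref{sec:proof}.

\section{Notation}\label{sec:notation}

For an $F$-group $\mathbf L$ we write $[\mathbf L]=\mathbf L(F)\backslash\mathbf L(\A)$. Right translation is denoted by $R$. Implied constants may depend on all fixed data, but never on $\nu$.

\subsection{Spectral windows}

For $\nu\in\R^m$ put $t_l=\nu_l-\nu_{l+1}$ for $1\leqslant l\leqslant m$, where $\nu_{m+1}=0$. We call $\nu$ \emph{$T$-dominant} if every $t_l\geqslant T$. For $Q\geqslant1$, let
\[
\cW(\nu,Q)=\nu+[-Q,Q]^m.
\]
If $\nu$ is $3Q$-dominant, this window lies in the open positive Weyl chamber.

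\subsection{The orthogonal group}

We view a tuple $y\in V^m$ as a linear map $F^m\to V$. Adjoints are taken for the bilinear form $(\,,)$ on $V$ and the dot product on $F^m$, so that $y^*y$ is the Gram matrix of $y$. The same notation is used over the completions.

Choose $y_0\in V^m$ spanning an $m$-dimensional subspace $U$ that is negative definite at $v_0$. After conjugating $K_\infty$, we may assume that its component at $v_0$ is $K_{v_0}=\Oo(U^\perp_{v_0})\times\Oo(U_{v_0})$. Let $\bH=\Oo(U^\perp)$ be the stabilizer of $y_0$. Since $V$ is anisotropic, $[\bG]$ and $[\bH]$ are compact. Our period is
\[
\sP(f)=\int_{[\bH]}f(h)\,dh,
\]
taken with the probability measure. As $\bH(F_\infty)\subset K_\infty$, the image of $[\bH]$ in $Y$ is finite. For functions on $Y$, the period is therefore a convex combination of finitely many point evaluations.

\subsection{The symplectic group}

Let $\bG'=\Sp_{2m}$, defined by the form $\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$. For $a\in\GL_m$ and $b$ symmetric, put
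\[
\mathbf m(a)=\begin{pmatrix}a&0\\0&{}^ta^{-1}\end{pmatrix},\qquad \mathbf n(b)=\begin{pmatrix}I&b\\0&I\end{pmatrix}.
\]
The products $\mathbf m(a)\mathbf n(b)$ with $a$ upper triangular form a Borel subgroup $\bB$. The highest root group consists of the elements $\mathbf z(b)=\mathbf n(bE_{11})$, with $b$ scalar. We call a function $\varphi$ on $[\bG']$ \emph{hypercuspidal} if
\[
\int_{F\backslash\A}\varphi(\mathbf z(b)g)\,db=0\qquad\text{for almost all }g.
\]
The highest root group lies in the unipotent radical of every proper standard parabolic subgroup, so hypercuspidal functions are cuspidal. We write $\g'=\mathfrak{sp}_{2m}(\R)$, and $\g'_\infty$ for the Lie algebra of $\bG'(F_\infty)$. Finally, $K'_\infty=\prod_{v\mid\infty}\mathrm U(m)$.

\section{Upper bounds on the hypercuspidal spectrum}\label{sec:count}

\subsection{Statement of result}

Fix a compact open subgroup $K_f'\subset\bG'(\A_f)$, a character $\tau$ of $K_\infty'$, and an infinitesimal character $\chi$ of $\g'$. Let $L^2_{\rm hyp}$ be the space of hypercuspidal functions in $L^2([\bG'])^{K_f'}$. For $\lambda\in\R^m$, let $\cA_\lambda\subset L^2_{\rm hyp}$ be the space of smooth vectors that transform by $\tau$, have infinitesimal character $i\lambda$ at $v_0$, and have infinitesimal character $\chi$ at the other real places.

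\begin{prop}\label{count}
Fix $Q\geqslant1$. If $\nu$ is $3Q$-dominant, then
\[
\sum_{\lambda\in\cW(\nu,Q)}\dim\cA_\lambda\ll\big(\log(3+\|\nu\|)\big)^m\,\beta_{\cH^m}(\nu).
\]
\end{prop}

We keep these assumptions on $\nu$ throughout the section.

\subsection{A norm adapted to $\nu$}

For a real $2m\times2m$ matrix $X$ and $1\leqslant l\leqslant m$, write
\[
X=\begin{pmatrix}A_l(X)&B_l(X)\\C_l(X)&D_l(X)\end{pmatrix},\qquad A_l(X)\text{ of size }l\times l.
\]
With $\|\cdot\|$ the Hilbert--Schmidt norm, define a Euclidean norm and a linear form by
\[
|X|_\nu^2=\|X\|^2+\sum_{l=1}^mt_l^2\|B_l(X)\|^2,\qquad \nu(X)=\sum_{j=1}^m\nu_jX_{jj}=\sum_{l=1}^mt_l\tr A_l(X).
\]

\begin{lemma}\label{norm}
For all matrices $X$ and $Z$ we have
\begin{equation}\label{submult}
|XZ|_\nu\ll|X|_\nu|Z|_\nu,\qquad |\nu(XZ-ZX)|\ll|X|_\nu|Z|_\nu.
\end{equation}
The unit ball of $|\cdot|_\nu$ in $\g'$ has volume $\asymp\beta_{\cH^m}(\nu)^{-1}$.
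\end{lemma}

\begin{proof}
The two inequalities follow from the identities
\begin{align*}
B_l(XZ)&=A_l(X)B_l(Z)+B_l(X)D_l(Z),\\
\tr A_l(XZ-ZX)&=\tr B_l(X)C_l(Z)-\tr B_l(Z)C_l(X).
\end{align*}
The standard basis of $\g'$, made of diagonal matrices and root vectors, is orthogonal for $|\cdot|_\nu$. The diagonal matrices and negative root vectors have all $B_l=0$, and so have length $\asymp1$. The vector for the root $\epsilon_j-\epsilon_k$, $j<k$, has $B_l\neq0$ exactly when $j\leqslant l<k$, and so has length $\asymp\nu_j-\nu_k$. The vector for $\epsilon_j+\epsilon_k$, $j\leqslant k$, has $B_l\neq0$ exactly when $l\geqslant j$, and so has length $\asymp\nu_j\asymp\nu_j+\nu_k$. The product of these lengths is $\asymp b_1(\nu)\asymp\beta_{\cH^m}(\nu)$.
\end{proof}

\subsection{Approximate eigenvectors}

\begin{lemma}\label{bump}
Let $\pi$ be an irreducible unitary representation of $\Sp_{2m}(\R)$ with infinitesimal character $i\lambda$, where $\lambda\in\cW(\nu,Q)$. Then $\pi$ has a smooth unit vector $\xi$ such that
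\[
\|\pi(X)\xi-i\nu(X)\xi\|\ll|X|_\nu\qquad(X\in\g').
\]
\end{lemma}

\begin{proof}
Let $N$ be the unipotent radical of $\bB(\R)$, with Lie algebra $\gn$, and let $\overline B$ be the transpose of $\bB(\R)$. By the subquotient theorem, $\pi$ is a constituent of a principal series with parameter in $W\lambda$. As $\lambda$ is real and regular, Bruhat's theorem shows that this principal series is irreducible, and is equivalent to one with parameter $\lambda$ (see \cite[Ch.~VII--IX]{Kna}). We may therefore realize $\pi$ on functions satisfying
\[
\xi(bg)=\varepsilon(b)\prod_{j=1}^m|b_{jj}|^{i\lambda_j-\rho_j}\,\xi(g)\qquad(b\in\overline B),
\]
with the norm of $L^2(N)$. Here $\rho_j=m+1-j$, and $\varepsilon$ is a sign character.

Put $N(c)=\{x\in N:|x-1|_\nu\leqslant c\}$. Inversion and logarithm on $N$, and the exponential on $\gn$, are given by fixed polynomials. By \eqref{submult}, we thus have $|x^{\pm1}|_\nu\ll1$ on $N(2)$. For the same reason, $\log N(1)$ contains a ball of fixed radius in $\gn$, and $\log N(2)$ is contained in another. Hence $\vol N(2)\ll\vol N(1)$.

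Fix a smooth function $w$ on $\R$ that equals $1$ on $[0,1]$ and vanishes on $[4,\infty)$. Let $\xi$ be the smooth vector supported in $\overline BN$ with $\xi(x)=w(|x-1|_\nu^2)$ for $x\in N$. Given $x\in N$, put $Z=xXx^{-1}$, and let $Z_+$ be its $\gn$-component in $\g'=\mathrm{Lie}(\overline B)\oplus\gn$. Then
\[
\pi(X)\xi(x)=\xi(x)\sum_{j=1}^m(i\lambda_j-\rho_j)Z_{jj}+\frac{d}{du}\,\xi(e^{uZ_+}x)\Big|_{u=0}.
\]
This vanishes outside $N(2)$. On $N(2)$ we have $|Z_+|_\nu\leqslant|Z|_\nu\ll|X|_\nu$, so the last term is $\ll|Z_+x|_\nu\ll|X|_\nu$. The sum over $j$ is $i\nu(Z)+O(|X|_\nu)$. Moreover, $Z-X$ is the commutator of $x$ and $Xx^{-1}$, so \eqref{submult} gives $\nu(Z)=\nu(X)+O(|X|_\nu)$. Therefore
\[
\|\pi(X)\xi-i\nu(X)\xi\|^2\ll|X|_\nu^2\vol N(2)\ll|X|_\nu^2\|\xi\|^2,
\]
and it remains to normalize $\xi$.
\end{proof}

\subsection{Mass in the cusp}

Write $|\nabla\varphi|^2=\sum_X|R(X)\varphi|^2$, the sum being over a fixed basis of $\g'_\infty$.

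\begin{lemma}\label{cusp}
For each $H\geqslant2$ there is a set $\Omega_H\subset[\bG']$, covered by the images of $O((\log H)^m)$ left translates of a fixed compact set $\cC\subset\bG'(\A)$, such that every smooth vector $\varphi\in L^2_{\rm hyp}$ satisfies
\[
\|\varphi\|_{L^2([\bG']\smallsetminus\Omega_H)}\ll H^{-2}\|\nabla\varphi\|_2.
\]
\end{lemma}

\begin{proof}
We recall some reduction theory (see \cite[\S\S13, 15]{Bor} and \cite[I.2]{MW}). A Siegel set $\gS$ consists of the products $x=pa\kappa$ of the following kind. The factors $p$ and $\kappa$ range over compact subsets of $\bB(\A)$ and $\bG'(\A)$. The factor $a$ is $\mathbf m(\mathrm{diag}(a_1,\dots,a_m))$, where the $a_j$ are positive reals, embedded diagonally at the real places, with $a_j/a_{j+1}\geqslant c$ and $a_m\geqslant c$ for a fixed $c>0$. The map $\gS\to[\bG']$ has fibers of bounded size, and we fix $\gS$ so large that it is onto. The elements $a^{-1}pa$ stay in a compact set.

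Let $\Omega_H$ be the image of the part of $\gS$ where $a_1\leqslant H$. There we have $1\ll a_j\ll H$ for all $j$, and $x=a(a^{-1}pa)\kappa$. Covering the range of $(\log a_j)_j$ by unit cubes gives the first assertion.

For $x=pa\kappa\in\gS$ we have
\begin{equation}\label{conj}
x^{-1}\mathbf z(b)x=\kappa^{-1}\mathbf z(p_{11}^{-2}a_1^{-2}b)\kappa.
\end{equation}
So there is an integer $M_0\geqslant1$ such that $x^{-1}\mathbf z(b)x\in K_f'$ for all $x\in\gS$ and $b\in M_0\widehat\cO_F$. Choose a parallelepiped $D\subset F_\infty$ such that $D\times M_0\widehat\cO_F$ is a fundamental domain for $F\backslash\A$. Hypercuspidality then says that $\varphi(\mathbf z(b)x)$ has mean zero over $b\in D$. For $b\in D$, \eqref{conj} shows that the derivative of $u\mapsto\varphi(\mathbf z(ub)x)$ is $\ll a_1^{-2}|\nabla\varphi(\mathbf z(ub)x)|$. Hence
\[
|\varphi(x)|^2\ll\int_D|\varphi(x)-\varphi(\mathbf z(b)x)|^2\,db\ll a_1^{-4}\int_D\int_0^1|\nabla\varphi(\mathbf z(ub)x)|^2\,du\,db.
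\]
Integrate this over the part of $\gS$ where $a_1>H$. All the translates $\mathbf z(ub)\gS$ lie in one larger Siegel set, so the result is $\ll H^{-4}\|\nabla\varphi\|_2^2$.
\end{proof}

\subsection{Proof of Proposition \ref{count}}

Being cuspidal, $L^2_{\rm hyp}$ is an orthogonal sum of irreducible representations $\bigotimes_{v\mid\infty}\pi_v$ of $\bG'(F_\infty)$. Each contains $\tau$ at most once, by the subquotient theorem and Frobenius reciprocity. It therefore suffices to bound the number $J$ of summands in any finite collection of those that contain $\tau$ and have the prescribed infinitesimal characters, with $\lambda\in\cW(\nu,Q)$.

In each of these summands, take the tensor product of the vector of Lemma \ref{bump} at $v_0$ with unit vectors $\xi_v$ of type $\tau_v$ at the other real places. For $v\neq v_0$, the sum of $\|\pi_v(X)\xi_v\|^2$ over an orthonormal basis of $\g'$ is determined by $\tau_v$ and the Casimir eigenvalue, and so is bounded. Extend $|\cdot|_\nu$ to $\g'_\infty$ by using $\|\cdot\|$ at the places $v\neq v_0$, and put $\nu(X)=\nu(X_{v_0})$. We obtain orthonormal smooth vectors $\varphi_1,\dots,\varphi_J\in L^2_{\rm hyp}$ with
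\begin{equation}\label{approx}
\|R(X)\varphi_j-i\nu(X)\varphi_j\|_2\ll|X|_\nu\qquad(X\in\g'_\infty).
\end{equation}
In particular $\|\nabla\varphi_j\|_2\ll\|\nu\|$. If $H$ is a large multiple of $\|\nu\|^{1/2}$, Lemma \ref{cusp} gives $\|\varphi_j\|_{L^2(\Omega_H)}\geqslant3/4$.

Let $\mathcal B=\{X\in\g'_\infty:|X|_\nu\leqslant\eta\}$, with $\eta>0$ small and fixed. By \eqref{approx}, we have $\|e^{-i\nu(X)}R(e^X)\varphi_j-\varphi_j\|_2\leqslant1/4$ for $X\in\mathcal B$. Let $k$ be the function on $\bG'(\A)$ for which
\[
R(k)=\frac{1}{\vol(\mathcal B)\vol(K_f')}\int_{\mathcal B}\int_{K_f'}e^{-i\nu(X)}R(e^X\kappa)\,d\kappa\,dX.
\]
It is supported in a fixed compact set $\cC_0$. By Lemma \ref{norm} and the triangle inequality,
\[
\|k\|_2^2\asymp\vol(\mathcal B)^{-1}\asymp\beta_{\cH^m}(\nu),\qquad\|R(k)\varphi_j\|_{L^2(\Omega_H)}\geqslant1/2.
\]

Let $\mu(x)$ be the number of $\gamma\in\bG'(F)$ with $\gamma x\in x\cC_0\cC_0^{-1}$. For any $y$, at most $\mu(x)$ terms of $\sum_\gamma k(x^{-1}\gamma y)$ are non-zero. The inequalities of Bessel and Cauchy--Schwarz give
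\[
\sum_j|R(k)\varphi_j(x)|^2\leqslant\int_{[\bG']}\Big|\sum_{\gamma\in\bG'(F)}k(x^{-1}\gamma y)\Big|^2dy\leqslant\mu(x)\|k\|_2^2.
\]
If $x$ lies in a translate $a\cC$, then $\mu(x)\leqslant\#\{\gamma:\gamma x\in a\cC\cC_0\cC_0^{-1}\}$. The right-hand side is a function on $[\bG']$ whose integral is $\vol(\cC\cC_0\cC_0^{-1})$, whatever $a$ is. Integrating over $\Omega_H$ therefore gives
\[
J/4\leqslant\|k\|_2^2\int_{\Omega_H}\mu(x)\,dx\ll\beta_{\cH^m}(\nu)(\log H)^m.\qed
\]

\section{Mean square of the period}\label{sec:mean}

In this section $\beta=\beta_{\HH^{n,m}}$. Sums over $f$ run through an arbitrary orthonormal basis of $L^2(Y)$ made of Maass forms, and $\lambda_f$ is the parameter of $f$.

\begin{prop}\label{mean}
There is $Q\geqslant1$ such that, for all $3Q$-dominant $\nu$,
\[
\sum_{\lambda_f\in\cW(\nu,Q)}|\sP(f)|^2\gg\beta(\nu).
\]
\end{prop}

\subsection{An exact formula}

Let $\mathcal{PW}_\delta$ be the space of Fourier transforms of smooth functions supported in the ball of radius $\delta$ in $\R^m$. The spherical Paley--Wiener and Plancherel theorems \cite[Ch.~IV, \S7]{Hel} attach to each $W$-invariant $h\in\mathcal{PW}_\delta$ a radial function $k$ on $\HH^{n,m}$ with the following properties. It is supported in a ball of radius $O(\delta)$, convolution with it multiplies each $f$ by $h(\lambda_f)$, and $\|k\|_2^2$ is a constant multiple of $\int_{\R^m}|h|^2\beta$. (Since $n>m$, the group $\Oo(n,m)$ and its identity component have the same radial functions.)

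Write $\sP(f)=\sum_pc_pf(p)$, with distinct points $p\in Y$. Let $k_p$ be the automorphic kernel of $k$, with one variable fixed at $p$. Fix $\delta$ small. Then the $k_p$ have disjoint supports, and only the stabilizer of $p$ contributes to $k_p$, so $\|k_p\|_2^2$ is a fixed multiple of $\|k\|_2^2$. Parseval's identity for $\sum_pc_pk_p$ gives
\begin{equation}\label{exact}
\sum_f|h(\lambda_f)|^2|\sP(f)|^2=c\int_{\R^m}|h(\lambda)|^2\beta(\lambda)\,d\lambda
\end{equation}
for all $W$-invariant $h\in\mathcal{PW}_\delta$, where $c>0$ does not depend on $h$.

\subsection{Proof of Proposition \ref{mean}}

Let $\nu$ be $1$-dominant. The partial fraction expansion
\begin{equation}\label{partial}
\prod_{l=1}^m\frac{x^2-\lambda_l^2}{x^2-\nu_l^2}=1+\sum_{j=1}^m\frac{\nu_j\,p_j(\lambda)}{x^2-\nu_j^2},\qquad p_j(\lambda)=\frac{\nu_j^2-\lambda_j^2}{\nu_j}\prod_{l\neq j}\frac{\nu_j^2-\lambda_l^2}{\nu_j^2-\nu_l^2},
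\end{equation}
defines $W$-invariant polynomials $p_j$. For $u\in\R^m$, estimating factor by factor and using \eqref{densities} gives
\[
|p_j(\nu+u)|\leqslant(1+\|u\|)^{2m},\qquad\beta(\nu+u)\ll\beta(\nu)(1+\|u\|)^{nm}.
\]
Also $\beta(\nu+u)\gg\beta(\nu)$ for $\|u\|\leqslant1/4$. Fix $h_0\in\mathcal{PW}_\delta$, non-negative on $\R^m$ and with $h_0(0)>0$. Put $h(\lambda)=\sum_{w\in W}h_0(w\lambda-\nu)$. Since $h_0$ decays rapidly,
\[
\int h^2\beta\gg\beta(\nu),\qquad\int h^2p_j^2\beta\ll\beta(\nu).
\]
Now apply \eqref{exact} to $h$ and to each $hp_j$. By Chebyshev's inequality, there is $C\geqslant1$, independent of $\nu$, such that the forms with $\max_j|p_j(\lambda_f)|\leqslant C$ contribute $\gg\beta(\nu)$ to $\sum_f|h(\lambda_f)|^2|\sP(f)|^2$. As $h\ll1$ on $\R^m$, it is enough to show that these forms have parameters in $\cW(\nu,Q)$, where $Q=2mC$ and $\nu$ is now $3Q$-dominant.

Let $\lambda$ be such a parameter. Like every parameter occurring in $L^2(Y)$, it satisfies $\bar\lambda\in W\lambda$, so the polynomial $\prod_l(x^2-\lambda_l^2)$ is real. At each point $x=\nu_l\pm Q$ we have $|x^2-\nu_j^2|\geqslant Q\nu_j$ for all $j$, and so \eqref{partial} is at least $1-mC/Q>0$. The denominator $\prod_j(x^2-\nu_j^2)$ has opposite signs at $\nu_l-Q$ and $\nu_l+Q$. The numerator therefore has a zero between these two points. The $m$ intervals so obtained are disjoint and lie in the positive reals, so their zeros account for all the $\lambda_l^2$. Thus $\lambda\in\cW(\nu,Q)$ modulo $W$.\qed

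\section{The theta lift}\label{sec:theta}

\subsection{Review of the Weil representation}

Let $\psi$ be the character of $F\backslash\A$ equal to $e^{2\pi ix}$ at each real place. Since $d$ is even, $\bG(\A)\times\bG'(\A)$ acts on the Schwartz--Bruhat space $\sS(V(\A)^m)$ by the Weil representation $\omega$ \cite{Weil,Kud}. For a certain quadratic character $\chi_V$, we have
\begin{equation}\label{weil}
\begin{aligned}
\omega(g)\Phi(y)&=\Phi(g^{-1}y)\qquad(g\in\bG(\A)),\\
\omega(\mathbf m(a))\Phi(y)&=\chi_V(\det a)|\det a|^{d/2}\,\Phi(ya),\\
\omega(\mathbf n(b))\Phi(y)&=\psi\big(\tfrac12\tr(b\,y^*y)\big)\Phi(y).
\end{aligned}
\end{equation}
Let $\|\cdot\|_v$ be the Euclidean norm on $V_v^m$ obtained by changing the sign of the form on $U_{v_0}$ when $v=v_0$, and from the form itself at the other real places. The Gaussian $\phi_\infty(y)=\prod_{v\mid\infty}e^{-\pi\|y\|_v^2}$ transforms under $K'_\infty$ by a character, which we take as $\tau$. For $\phi\in\sS(V(\A_f)^m)$ and a continuous function $f$ on $Y$, put
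\[
\theta_\phi f(g')=\int_{[\bG]}f(g)\sum_{y\in V^m}\omega(g')(\phi\otimes\phi_\infty)(g^{-1}y)\,dg.
\]
This is a smooth function of moderate growth on $[\bG']$, and it transforms by $\tau$.

Let $v$ be a real place, and let $q(x_1,\dots,x_{d/2})$ be a polynomial invariant under signed permutations. We write $z_q$ for the central element of the enveloping algebra of $\mathfrak o(V_v)$ whose Harish-Chandra image is $q$.

\begin{theorem}[Howe \cite{Howe89}, Przebinda \cite{Prz}]\label{centers}
Let $0\leqslant l\leqslant m$. In the Weil representation on $\sS(V_v^l)$, the element $z_q$ acts in the same way as the central element for $\mathfrak{sp}_{2l}$ whose Harish-Chandra image is
\[
q(x_1,\dots,x_l,\tfrac d2-l-1,\dots,1,0).
\]
\end{theorem}

For $l=0$ this just gives the infinitesimal character of the trivial representation. In \cite[Theorem 1.19]{Prz} the result is phrased for irreducible representations, which comes to the same thing. Indeed, an identity between differential operators with polynomial coefficients depends only on $V_v\otimes\C$. It can thus be tested on a definite space, where the Weil representation is a direct sum of irreducibles.

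\subsection{Lifts are hypercuspidal}

Let $\chi$ be the infinitesimal character $(\frac d2-1,\dots,\frac d2-m)$.

\begin{prop}\label{lift}
Let $f$ be a Maass form on $Y$ with parameter $\lambda\in\R^m$. If $K_f'$ fixes $\phi$, then $\theta_\phi f\in\cA_\lambda$.
\end{prop}

\begin{proof}
Put $s=\frac d2-m$, a positive integer. At $v_0$, the element $z_q$ multiplies $f$ by $q(i\lambda,s-1,\dots,0)$; this is the infinitesimal character of the spherical principal series. At the other real places it multiplies $f$ by $q(\frac d2-1,\dots,0)$. Since $q$ is even, $z_q$ is its own transpose. So, by integration by parts on $[\bG]$, applying $z_q$ to the Schwartz function multiplies the theta integral by the same scalar. Now take $l=m$ in Theorem \ref{centers}. Power sums show that every central element for $\g'$ arises from some $q$. Hence $\theta_\phi f$ has infinitesimal character $i\lambda$ at $v_0$, and $\chi$ at the other real places.

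By \eqref{weil}, averaging $\theta_\phi f(\mathbf z(b)g')$ over $b\in F\backslash\A$ retains only the tuples $y=(y_1,\dots,y_m)$ with $(y_1,y_1)=0$. As $V$ is anisotropic, this means $y_1=0$. The average is therefore
\[
I(\Phi')=\int_{[\bG]}f(g)\sum_{y\in V^{m-1}}\Phi'(g^{-1}y)\,dg,\qquad\Phi'(y)=\omega(g')(\phi\otimes\phi_\infty)(0,y).
\]
Take $v=v_0$ and $q=\prod_j(x_j^2-s^2)$. Theorem \ref{centers} with $l=m-1$ gives $z_q\Phi'=0$, so that
\[
0=I(z_q\Phi')=q(i\lambda,s-1,\dots,0)\,I(\Phi').
\]
The scalar is non-zero because $\lambda$ is real. Thus $\theta_\phi f$ is a hypercuspidal automorphic form. Being a cusp form, it is square-integrable along with all its derivatives \cite[I.2]{MW}.
\end{proof}

\section{Distinction}\label{sec:distinction}

\begin{prop}\label{distinction}
There is a finite set $\mathcal F\subset\sS(V(\A_f)^m)$ with the following property. If $f$ is continuous on $Y$ and $\theta_\phi f=0$ for all $\phi\in\mathcal F$, then $\sP(R(g)f)=0$ for all $g\in\bG(\A_f)$.
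\end{prop}

\subsection{Primitive tuples}

Fix a lattice $L\subset V$ on which $(\,,)$ is integral. The group $K_f$ contains a product $\prod_vK_v$, where $K_v$ is open in $\Oo(L_v)$ and equals it for almost all $v$. We call $y\in L_v^m$ \emph{primitive} if its entries are linearly independent modulo $\p_vL_v$. This is automatic when $y^*y\in\GL_m(\cO_v)$.

\begin{lemma}\label{witt}
There is an integer $M\geqslant1$ such that, at every finite place $v$, any two primitive tuples $y,y'\in L_v^m$ with $y^*y=y'^*y'$ and $y\equiv y'\pmod{ML_v^m}$ lie in the same $K_v$-orbit.
\end{lemma}

\begin{proof}
Put $x=(y+y')/2$ and $w=(y'-y)/2$, and suppose first that $w\in\p_vL_v^m$. Then $x=y+w$ is primitive, so it has a left inverse $r:L_v\to\cO_v^m$. Equality of the Gram matrices means that $x^*w=-w^*x$. It follows that
\[
X=wr-r^*w^*+r^*w^*xr
\]
satisfies $X^*=-X$ and $Xx=w$. In the operator norms defined by the lattices we have $\|X\|\leqslant c_v\|w\|$, with $c_v=1$ when $L_v$ is self-dual. If $\|X\|<1$, the Cayley transform $g=(1+X)(1-X)^{-1}$ lies in $\Oo(L_v)$ and satisfies $\|g-1\|\leqslant\|X\|$. It carries $y=(1-X)x$ to $y'=(1+X)x$. This proves the lemma at any finite set of places, once $M$ is divisible enough.

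At almost every place, the residue characteristic is odd, $L_v$ is self-dual, and $K_v=\Oo(L_v)$. By Witt's theorem, the reductions of $y$ and $y'$ are then related by an isometry of $L_v/\p_vL_v$. This isometry is a product of reflections, and so lifts to $K_v$. We may thus assume that $y\equiv y'$ modulo $\p_v$, and the first paragraph applies.
\end{proof}

Let $\widehat L$ be the closure of $L$ in $V(\A_f)$. We take $\mathcal F$ to be the set of characteristic functions of the cosets of $M\widehat L^m$ in $\widehat L^m$.

\begin{lemma}\label{isolate}
Let $g_0\in\bG(\A_f)$. The span of the functions $y\mapsto\phi(ya)$, with $\phi\in\mathcal F$ and $a\in\GL_m(\A_f)$, contains a function $\phi_0\geqslant0$ such that $g\mapsto\phi_0(g^{-1}y_0)$ is non-zero at $g_0$ and is supported in $\bH(\A_f)g_0K_f$.
\end{lemma}

\begin{proof}
Choose $a_0\in\GL_m(\A_f)$ so that $x=g_0^{-1}y_0a_0$ is primitive at every finite place. Let $\Sigma$ be the finite set of places $v\nmid M$ at which $x^*x\notin\GL_m(\cO_v)$. Let $E$ be the set of $y\in x+M\widehat L^m$ that are primitive at all $v\in\Sigma$.

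A tuple $y\in L_v^m$ fails to be primitive exactly when $y(\Lambda)\subset L_v$ for one of the finitely many lattices $\Lambda$ with $\cO_v^m\subsetneq\Lambda\subset\p_v^{-1}\cO_v^m$. An intersection of such conditions is another one, and for $\Lambda=a\cO_v^m$ the condition reads $ya\in L_v^m$. Inclusion--exclusion at the places of $\Sigma$ now shows that $1_E$ lies in the stated span. So does $\phi_0(y)=1_E(ya_0)$, and $\phi_0(g_0^{-1}y_0)=1$.

Suppose that $y=g^{-1}y_0a_0$ lies in $E$. It has the same Gram matrix as $x$. It is primitive at $v\mid M$ by congruence, at $v\in\Sigma$ by definition, and at the other places because its Gram matrix is invertible. Lemma \ref{witt} gives $y\in K_fx$, that is, $g\in\bH(\A_f)g_0K_f$.
\end{proof}

\subsection{Proof of Proposition \ref{distinction}}

Let $g_0\in\bG(\A_f)$, and let $\phi_0$ be as in Lemma \ref{isolate}. By \eqref{weil}, replacing $\phi(y)$ by $\phi(ya)$ replaces $\theta_\phi f$ by a multiple of a right translate. Hence $\theta_{\phi_0}f=0$.

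For $t>0$, evaluate $\theta_{\phi_0}f$ at $\mathbf n(b)\mathbf m(tI)$, with $tI$ placed at $v_0$, and integrate over $b$ against $\psi(-\frac12\tr(b\,y_0^*y_0))$. This picks out the $y\in V^m$ with $y^*y=y_0^*y_0$. By Witt's theorem, they form one orbit $\bH(F)\backslash\bG(F)$. Unfolding, we get
\[
0=\int_{\bH(\A)\backslash\bG(\A)}\omega(\mathbf m(tI))(\phi_0\otimes\phi_\infty)(g^{-1}y_0)\,\sP(R(g)f)\,dg.
\]
The function $g\mapsto\sP(R(g)f)$ is left $\bH(\A)$-invariant and right $K_fK_\infty$-invariant. By the choice of $\phi_0$, the places other than $v_0$ therefore contribute only a positive factor. As $\bH(F_{v_0})$ is compact, we conclude that
\begin{equation}\label{laplace}
\int_{\bG(F_{v_0})}e^{-\pi t^2\|g^{-1}y_0\|_{v_0}^2}\,\sP(R(g_0g)f)\,dg=0\qquad(t>0).
\end{equation}

The function $g\mapsto\|g^{-1}y_0\|_{v_0}^2$ is proper. It equals $\|y_0\|_{v_0}^2+2\|y_+\|_{v_0}^2$, where $y_+$ is the projection of $g^{-1}y_0$ to $U_{v_0}^\perp$. So it attains its minimum exactly on $K_{v_0}$. As $t\to\infty$, the Gaussian weight in \eqref{laplace}, normalized to have mass one, thus concentrates on $K_{v_0}$. The function $\sP(R(g_0g)f)$ is bounded and continuous, and it equals $\sP(R(g_0)f)$ on $K_{v_0}$. Hence $\sP(R(g_0)f)=0$.\qed

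\section{Proof of Theorem \ref{main}}\label{sec:proof}

Let $Q$ be as in Proposition \ref{mean}, let $\mathcal F$ be as in Proposition \ref{distinction}, and choose $K_f'$ fixing every element of $\mathcal F$. After applying an element of $W$ to $\nu$ and adding $3Q(m,m-1,\dots,1)$, we may assume that $\nu$ is $3Q$-dominant. This changes the right-hand side of \eqref{main-bound} by a bounded factor only.

For $\lambda\in\cW(\nu,Q)$, let $\cE_\lambda$ be the finite-dimensional space of Maass forms on $Y$ with parameter $\lambda$. The subspace
\[
\cE_\lambda^0=\{f\in\cE_\lambda:\sP(R(g)f)=0\text{ for all }g\in\bG(\A_f)\}
\]
is stable under the Hecke algebra. Since this algebra is closed under adjoints, the orthogonal complement $\cE_\lambda^1$ of $\cE_\lambda^0$ is also stable, and is an orthogonal sum of irreducible modules. It therefore has an orthonormal basis of Hecke--Maass forms. Let $\mathcal B(\nu)$ be the union of these bases over $\lambda\in\cW(\nu,Q)$.

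By Propositions \ref{lift} and \ref{distinction}, the linear map $f\mapsto(\theta_\phi f)_{\phi\in\mathcal F}$ embeds $\cE_\lambda^1$ in $\cA_\lambda^{\mathcal F}$. Proposition \ref{count} then gives
\[
\#\mathcal B(\nu)\ll\big(\log(3+\|\nu\|)\big)^m\beta_{\cH^m}(\nu).
\]
On the other hand, $\sP$ vanishes on each $\cE_\lambda^0$, so Proposition \ref{mean} gives
\[
\sum_{f\in\mathcal B(\nu)}|\sP(f)|^2\gg\beta_{\HH^{n,m}}(\nu).
\]
Some $f\in\mathcal B(\nu)$ must therefore satisfy
\[
\|f\|_\infty^2\geqslant|\sP(f)|^2\gg\big(\log(3+\|\nu\|)\big)^{-m}\,\beta_{\HH^{n,m}}(\nu)/\beta_{\cH^m}(\nu).
\]
In view of \eqref{densities}, this is the theorem.\qed

\end{document}
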